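# A Short Proof of Faster Convergence to Extensive-Form Correlated Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Farina, Kroer, Celli and Sandholm showed that uncoupled no-regret learners reach an $O(T^{-3/4})$-approximate extensive-form correlated equilibrium (EFCE) in $T$ rounds, with constants polynomial in the size of the game. The hard step in their proof, and in later strengthenings, is to show that the fixed point of a mixture of deviations moves slowly when the mixture does. We give a short, self-contained proof of their theorem. The key observation is that a trigger deviation acts as a Markov chain on the leaves of the game tree: rewind the play to the trigger, and replay it from there. The whole fixed point is therefore a rescaled stationary distribution of one chain with polynomially many states, and its stability follows by balancing flows across cuts. The learning rule is optimistic Hedge over the deviations.

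## 1 Introduction

Correlated equilibria can be learned by players who see only their own payoffs. In games with sequential moves and imperfect information, a natural version of the concept is the *extensive-form correlated equilibrium* of von Stengel and Forges [2008], in which a mediator reveals each recommendation only when it is needed. Uncoupled dynamics for EFCE were found by Celli et al. [2020], and Farina et al. [2022a] obtained the rate $O(T^{-1/2})$. Anagnostides et al. [2022] improved the rate to $O(T^{-3/4})$.

For normal-form games, the same improvement has a brief explanation [Chen and Peng, 2020]. Each player's strategy is the stationary distribution of a Markov chain whose entries change by small factors between rounds. Hence strategies move slowly, utilities are predictable, and optimistic learners have low regret.

In extensive form, the strategy is usually assembled from many chains, one per information set, each depending on the solutions of the earlier ones. Applying the normal-form estimate to each chain in turn gives a bound exponential in the depth of the tree, and avoiding this loss is the main technical work of Anagnostides et al. [2022]. This suggests a question.

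> *Can a player's entire strategy be read off a single small Markov chain?*

We show that it can, after which the normal-form argument applies directly.

### 1.1 Contributions

We prove the main theorem of Anagnostides et al. [2022, Theorem 1.1] in the following explicit form. Here $\mathcal Z$ is the set of leaves and $|\Sigma|$ is the largest number of sequences of any player.

**Theorem 1.1.** *Consider an $n$-player general-sum extensive-form game with perfect recall and payoffs in $[-1,1]$. For every horizon $T$ there are uncoupled learning dynamics with the following properties.*

1. *If all players follow them, the correlated distribution of play is an $\epsilon$-EFCE with*
$$\epsilon=13\sqrt{n|\mathcal Z|}\;|\Sigma|^{3/4}\,T^{-3/4}.$$
2. *A player who follows them has trigger regret and external regret $o(T)$, whatever the others do.*
3. *Each round takes a number of arithmetic operations polynomial in the size of the game.*

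The rate follows from three lemmas, each proved in a few lines. Two are standard: the regret bound of optimistic Hedge (Lemma 3.1) and a perturbation bound for stationary distributions (Lemma 4.2). The third, which to our knowledge is new, represents trigger deviations as Markov chains on the leaves (Lemma 4.1). The proof of the rate uses no regret circuits, dilated regularizers or determinant expansions, and no induction over information sets. Its only outside tools are Jensen's inequality, Hoeffding's lemma, Brouwer's theorem and textbook facts about the sequence form and finite Markov chains.

### 1.2 Further Related Work

We know of three earlier proofs of a rate of $O(T^{-3/4})$ or better.

- Anagnostides et al. [2022] combine one optimistic learner per trigger through a regret circuit. They prove stability by induction over information sets, using a determinant expansion for chains with a rank-one component.
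- Anagnostides et al. [2023] obtain $O(\log T)$ trigger regret. They use logarithmic regularizers on a lifted space, and show that the fixed point built from the local chains is a rational function of polynomial degree.
- Pollatos and Marchesi [2026] obtain $O(\log T)$ regret against all linear deviations. Their stability proof uses a resolvent-trace inequality carried through the recursive structure of the strategy polytope, the adjugate formula, and a Bernstein inequality. They also normalize strategies by positive weights, but their matrices need not be stochastic with respect to those weights.

The last two results are stronger than Theorem 1.1. Our contribution is the simplicity of the proof, not a new rate.

The plan of combining optimism with slowly moving strategies is due to Syrgkanis et al. [2015], building on Rakhlin and Sridharan [2013]. Using *multiplicative* stability to control fixed points in this plan is due to Chen and Peng [2020], and to Anagnostides et al. [2022] in extensive form. Playing a fixed point of a learned mixture of deviations goes back to Stoltz and Lugosi [2007] and Gordon et al. [2008]. Our algorithm is the optimistic version of the $\Phi$-Hedge algorithm of Bai et al. [2022], and Section 5 uses their implementation (see also Farina et al. [2022b]). Entrywise perturbation bounds such as Lemma 4.2 are classical [O'Cinneide, 1993].

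## 2 Preliminaries

**Conventions.** Superscripts index rounds, and $x[\sigma]$ is a coordinate of $x$. Two nonnegative vectors or matrices $a,b$ are *$\kappa$-close* if $e^{-\kappa}a\le b\le e^{\kappa}a$ entrywise. Nonnegative linear maps preserve $\kappa$-closeness, and under entrywise products the parameters add.

### 2.1 Extensive-Form Games

The game is played on a finite rooted tree with leaf set $\mathcal Z$. Each internal node belongs to chance or to a player $i\in[n]$, whose payoff is $u_i:\mathcal Z\to[-1,1]$. The nodes of player $i$ are partitioned into information sets $j\in\mathcal J_i$, with action sets $\mathcal A_j$. The player's *sequences* are
$$\Sigma_i=\{\varnothing\}\cup\{(j,a):j\in\mathcal J_i,\ a\in\mathcal A_j\}.$$
For a node $h$, let $\sigma_{i,h}$ be the last pair $(j,a)$ of player $i$ on the path to $h$, or $\varnothing$ if there is none.

*Perfect recall* means that all nodes of $j$ are preceded by the same list of pairs of player $i$. In particular, they share a parent sequence $\sigma_j$, and no path meets $j$ twice. The parent relation makes $\Sigma_i$ a tree with root $\varnothing$. We write $\sigma\succeq\hat\sigma$ if $\sigma$ is $\hat\sigma$ or one of its descendants, and $\sigma\succeq j$ if $\sigma\succeq(j,a)$ for some $a$.

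**Sequence-form strategies.** The strategy polytope of player $i$ is
$$\mathcal Q_i=\Big\{x\in\mathbb R_{\ge0}^{\Sigma_i}:\ x[\varnothing]=1,\ \ \sum_{a\in\mathcal A_j}x[(j,a)]=x[\sigma_j]\ \text{ for all } j\in\mathcal J_i\Big\}.$$
The coordinate $x[\sigma]$ is the product of the player's own action probabilities along $\sigma$. The polytope is the convex hull of the set $\Pi_i$ of its $0/1$ points, the pure strategies. Similarly, $\Pi_j$ is the set of pure strategies for the subtree that starts at $j$. We view these as vectors in $\{0,1\}^{\Sigma_i}$ that vanish unless $\sigma\succeq j$.

Let $c(z)$ be the product of the chance probabilities on the path to $z$. Under a profile $x=(x_1,\dots,x_n)$, the leaf $z$ has probability
$$P_x[z]=c(z)\prod_{k=1}^n x_k[\sigma_{k,z}].\tag{1}$$
The expected payoff $u_i(x)=\sum_zP_x[z]\,u_i(z)$ is multilinear in the profile and lies in $[-1,1]$.

### 2.2 Extensive-Form Correlated Equilibrium

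A *trigger deviation* is specified by a trigger $\hat\sigma=(j,a)$ and a continuation $\hat\pi\in\Pi_j$. The player obeys the mediator unless told to play $a$ at $j$, and in that case follows $\hat\pi$ from $j$ onward. This is the linear map
$$\phi_{\hat\sigma\to\hat\pi}(x)[\sigma]=\mathbf 1\{\sigma\not\succeq\hat\sigma\}\,x[\sigma]+\hat\pi[\sigma]\,x[\hat\sigma].\tag{2}$$
It has nonnegative coefficients. It maps $\Pi_i$ into $\Pi_i$, and hence $\mathcal Q_i$ into $\mathcal Q_i$. We use the same definition of EFCE as Anagnostides et al. [2022].

**Definition 2.1.** A distribution $\mu$ on $\Pi_1\times\dots\times\Pi_n$ is an *$\epsilon$-EFCE* if, for every player $i$ and every trigger deviation $\phi$ of that player,
$$\mathbb E_{\pi\sim\mu}\big[u_i(\phi(\pi_i),\pi_{-i})-u_i(\pi)\big]\le\epsilon.$$

It is convenient to also allow $\hat\sigma=\varnothing$ with $\hat\pi\in\Pi_i$. Then (2) is the constant map $x\mapsto\hat\pi$ on $\mathcal Q_i$. Let $\Phi_i$ be the family of all these deviations, indexed by the pairs $(\hat\sigma,\hat\pi)$. Since $|\Phi_i|\le|\Sigma_i|\,2^{|\Sigma_i|}$, we have $\log|\Phi_i|\le2|\Sigma|$.

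### 2.3 Online Learning and Phi-Regret

In round $t$, player $i$ chooses $x_i^{(t)}\in\mathcal Q_i$. The player then observes the vector $\ell_i^{(t)}$ of coefficients of the linear function $u_i(\cdot,x_{-i}^{(t)})$. Dynamics are *uncoupled* if each player uses only this feedback, their own strategy polytope and a common learning rate. The *$\Phi_i$-regret* is
$$\mathrm{Reg}_i^T=\max_{\phi\in\Phi_i}\sum_{t=1}^T\big\langle\ell_i^{(t)},\,\phi(x_i^{(t)})-x_i^{(t)}\big\rangle.$$
It bounds both trigger regret and external regret.

Let $\mu_i^{(t)}$ be any distribution on $\Pi_i$ with mean $x_i^{(t)}$. The *correlated distribution of play* is $\bar\mu=\frac1T\sum_t\mu_1^{(t)}\otimes\dots\otimes\mu_n^{(t)}$. By multilinearity, the expected gain from $\phi\in\Phi_i$ under $\bar\mu$ is $\frac1T\sum_t\langle\ell_i^{(t)},\phi(x_i^{(t)})-x_i^{(t)}\rangle$. Therefore
$$\bar\mu\ \text{ is an $\epsilon$-EFCE whenever }\ \mathrm{Reg}_i^T\le\epsilon T\ \text{ for all } i.\tag{3}$$

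## 3 Phi-Regret Minimization with Optimistic Hedge

Each player treats the deviations as experts. Fix a learning rate $\eta>0$ and set $g_i^{(0)}=0$. In round $t$, player $i$ does the following.

1. Form the distribution on $\Phi_i$ given by
$$p_i^{(t)}[\phi]\ \propto\ \exp\Big(\eta\sum_{\tau=1}^{t-1}g_i^{(\tau)}[\phi]+\eta\,g_i^{(t-1)}[\phi]\Big).$$
2. Play a fixed point $x_i^{(t)}\in\mathcal Q_i$ of the mixture $\sum_\phi p_i^{(t)}[\phi]\,\phi$. One exists by Brouwer's theorem.
3. Observe $\ell_i^{(t)}$ and set $g_i^{(t)}[\phi]=\langle\ell_i^{(t)},\phi(x_i^{(t)})\rangle\in[-1,1]$.

These dynamics are uncoupled. Their regret is small when the experts' payoffs change slowly.

**Lemma 3.1.** *Whatever the other players do,*
$$\mathrm{Reg}_i^T\le\frac{\log|\Phi_i|}{\eta}+\frac\eta2\sum_{t=1}^T\big\|g_i^{(t)}-g_i^{(t-1)}\big\|_\infty^2.$$

The proof is in Appendix A.1.

## 4 Faster Convergence to EFCE

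It remains to show that the fixed points move slowly. In Sections 4.1 and 4.2 we fix a player $i$ and write $\sigma_h$ for $\sigma_{i,h}$. The proofs of the two lemmas are in Appendix A.2.

### 4.1 Trigger Deviations as Markov Chains

Let player $i$ use $x\in\mathcal Q_i$, and let the action at every other node, including chance nodes, be uniformly random. This experiment is used only in the analysis. It visits a node $h$ with probability $\omega(h)\,x[\sigma_h]$, where $\omega(h)>0$ is the product of the uniform probabilities on the path to $h$. The distribution of its final leaf is the row vector
$$\nu_x[z]=\omega(z)\,x[\sigma_z],$$
which is linear in $x$.

For $\phi=\phi_{\hat\sigma\to\hat\pi}$ with $\hat\sigma=(j,a)$, define a row-stochastic matrix $K_\phi$ on $\mathcal Z$ by the following rule.

> **Rewind and replay.** If the path to the current leaf takes action $a$ at a node $h\in j$, return to $h$. Play from $h$ to a new leaf, with player $i$ following $\hat\pi$ and all other moves uniformly random. Otherwise, stay at the current leaf.

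For $\hat\sigma=\varnothing$, always return to the root and replay with $\hat\pi$. The matrix $K_\phi$ does not depend on $x$, yet one step of it carries out the deviation.

**Lemma 4.1.** *For every $\phi\in\Phi_i$ and $x\in\mathcal Q_i$, we have $\nu_xK_\phi=\nu_{\phi(x)}$.*

### 4.2 Stability of the Fixed Points

We need one classical fact about Markov chains.

**Lemma 4.2.** *If two $m\times m$ stochastic matrices with positive entries are $\kappa$-close, then their stationary distributions are $2m\kappa$-close.*

A single application of it controls the whole strategy.

**Proposition 4.3.** *Let $p,p'$ be $\kappa$-close distributions on $\Phi_i$ with full support. Let $x,x'\in\mathcal Q_i$ be fixed points of $\sum_\phi p[\phi]\phi$ and $\sum_\phi p'[\phi]\phi$, respectively. Then $x$ and $x'$ are $2|\mathcal Z|\kappa$-close.*

*Proof.* The stochastic matrices $K=\sum_\phi p[\phi]K_\phi$ and $K'=\sum_\phi p'[\phi]K_\phi$ are $\kappa$-close. Their entries are positive: for each leaf $z$, some $\hat\pi\in\Pi_i$ has $\hat\pi[\sigma_z]=1$, and the chain of $\phi_{\varnothing\to\hat\pi}$ moves from any leaf to $z$ with probability $\omega(z)>0$.

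By Lemma 4.1 and linearity,
$$\nu_xK=\sum_\phi p[\phi]\,\nu_{\phi(x)}=\nu_x,$$
and likewise $\nu_{x'}K'=\nu_{x'}$. By Lemma 4.2, $\nu_x$ and $\nu_{x'}$ are $2|\mathcal Z|\kappa$-close.

Finally, every sequence equals $\sigma_h$ for some node $h$, and $\omega(h)\,x[\sigma_h]$ is the sum of $\nu_x[z]$ over the leaves of the subtree at $h$. So $x$ is a fixed nonnegative linear image of $\nu_x$, and the claim follows. ∎

### 4.3 Completing the Proof

Suppose that all players follow the dynamics of Section 3 with the same $\eta$, and let $t\ge2$.

*The strategies move slowly.* Between rounds $t-1$ and $t$, the exponent in player $k$'s weight for $\phi$ changes by
$$\eta\big(2g_k^{(t-1)}[\phi]-g_k^{(t-2)}[\phi]\big)\in[-3\eta,3\eta].$$
After normalization, $p_k^{(t)}$ and $p_k^{(t-1)}$ are $6\eta$-close. By Proposition 4.3, $x_k^{(t)}$ and $x_k^{(t-1)}$ are $12|\mathcal Z|\eta$-close for every $k$.

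*The experts' payoffs move slowly.* Fix $i$ and $\phi\in\Phi_i$. Let $P$ and $P'$ be the leaf distributions under the profiles $(\phi(x_i^{(t)}),x_{-i}^{(t)})$ and $(\phi(x_i^{(t-1)}),x_{-i}^{(t-1)})$. Since $\phi$ has nonnegative coefficients, (1) shows that $P$ and $P'$ are $\gamma$-close with $\gamma=12n|\mathcal Z|\eta$. Hence
$$\|P-P'\|_1=2\sum_z(P[z]-P'[z])^+\le2(1-e^{-\gamma})\le2\gamma.$$
The numbers $g_i^{(t)}[\phi]$ and $g_i^{(t-1)}[\phi]$ are the means of $u_i$ under $P$ and $P'$, so
$$\big\|g_i^{(t)}-g_i^{(t-1)}\big\|_\infty\le24\,n|\mathcal Z|\,\eta.\tag{4}$$

*The regret is small.* Lemma 3.1, together with (4) and $\|g_i^{(1)}\|_\infty\le1$, gives
$$\mathrm{Reg}_i^T\le\frac{2|\Sigma|}{\eta}+\frac\eta2+288\,n^2|\mathcal Z|^2\eta^3\,T.\tag{5}$$
Choose
$$\eta=\frac{(|\Sigma|/T)^{1/4}}{5\sqrt{n|\mathcal Z|}}.$$
With $B=\sqrt{n|\mathcal Z|}\,|\Sigma|^{3/4}T^{1/4}$, the three terms of (5) are at most $10B$, $0.1B$ and $2.4B$. Thus $\mathrm{Reg}_i^T\le13B$, and (3) proves part 1 of Theorem 1.1.

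If the other players act arbitrarily, we still have $\|g_i^{(t)}-g_i^{(t-1)}\|_\infty\le2$. Lemma 3.1 then gives $\mathrm{Reg}_i^T\le2|\Sigma|/\eta+2\eta T=O(T^{3/4})$, which proves part 2. Part 3 is Proposition 5.1 below. ∎

## 5 Implementation and Variants

Although $\Phi_i$ can be exponentially large, its weights factor along the tree, as observed by Bai et al. [2022].

**Proposition 5.1.** *Player $i$ can carry out each round in $O\big(|\Sigma_i|^2+\sum_{j\in\mathcal J_i}|\mathcal A_j|^3\big)$ arithmetic operations, counting an exponential as one operation.*

For completeness, Appendix A.3 gives the proof.

**Remark 5.2 (Unknown parameters).** Bound (5) holds for every $\eta>0$. The choice $\eta=T^{-1/4}$ needs no knowledge of the size of the game and still gives $O(T^{1/4})$ regret with a polynomial constant. If $T$ is unknown, all players can restart at each round $2^k$ with horizon $2^k$. The bounds for the phases then form a geometric sum.

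**Remark 5.3 (Adversarial opponents).** The bound in part 2 improves to $O(\sqrt T)$ with a safeguard in the style of Syrgkanis et al. [2015]. The first time (4) fails, the player restarts with learning rate $\sqrt{|\Sigma|/T}$. This never happens in self-play. In general, the rounds before the failure contribute at most $13B$ to the regret, and the failing round at most $2$. By Lemma 3.1, the remaining rounds contribute at most $4\sqrt{|\Sigma|T}$.

## 6 Conclusions

Against a uniformly random environment, a strategy becomes a distribution on leaves and a trigger deviation becomes a stochastic matrix. This reduces the stability of trigger fixed points to the stability of one stationary distribution, and the $O(T^{-3/4})$ rate for EFCE follows as it does in normal form.

The rewinding rule works because a trigger depends only on the path actually played. General linear deviations can also depend on recommendations off that path. We leave open whether the stability theorem of Pollatos and Marchesi [2026] for that larger class has an equally short proof.

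## A Omitted Proofs

We drop the player index throughout.

### A.1 Proof from Section 3

*Proof of Lemma 3.1.* Let $W_t=\sum_\phi\exp\big(\eta\sum_{\tau=1}^tg^{(\tau)}[\phi]\big)$, so that $W_0=|\Phi|$. Write $\mathbb E$ for the mean over $\phi\sim p^{(t)}$. By the definition of $p^{(t)}$,
$$\frac{W_t}{W_{t-1}}=\frac{\mathbb E\,e^{\eta(g^{(t)}-g^{(t-1)})}}{\mathbb E\,e^{-\eta g^{(t-1)}}}.$$
Hoeffding's lemma states that $\log\mathbb E\,e^{\eta Y}\le\eta\,\mathbb EY+\eta^2b^2/2$ when $|Y|\le b$. Applying it to the numerator, and Jensen's inequality to the denominator, gives
$$\log\frac{W_t}{W_{t-1}}\le\eta\,\mathbb E\,g^{(t)}+\frac{\eta^2}2\big\|g^{(t)}-g^{(t-1)}\big\|_\infty^2.$$
Since $x^{(t)}$ is a fixed point of the mixture, $\mathbb E\,g^{(t)}=\langle\ell^{(t)},x^{(t)}\rangle$. Sum over $t$, use $\log W_T\ge\eta\max_\phi\sum_tg^{(t)}[\phi]$, and divide by $\eta$. ∎

### A.2 Proofs from Section 4

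*Proof of Lemma 4.1.* If $\hat\sigma=\varnothing$, every row of $K_\phi$ equals $\nu_{\hat\pi}=\nu_{\phi(x)}$. Now let $\hat\sigma=(j,a)$. Draw a leaf from $\nu_x$, take one step of the chain, and consider the two ways of ending at a given leaf $z$.

- *Without a rewind.* This has probability $\mathbf 1\{\sigma_z\not\succeq\hat\sigma\}\,\omega(z)\,x[\sigma_z]$.
- *After a rewind.* Suppose that $z$ lies below a node $h\in j$, which is then unique. The chain rewinds to $h$ exactly when the drawn path takes action $a$ at $h$, which has probability $\omega(h)\,x[\hat\sigma]$. The replay then ends at $z$ with probability $\hat\pi[\sigma_z]\,\omega(z)/\omega(h)$. The product is $\omega(z)\,\hat\pi[\sigma_z]\,x[\hat\sigma]$. If $z$ lies below no node of $j$, no replay ends at $z$ and $\hat\pi[\sigma_z]=0$, so the same expression is valid.

By (2), the two probabilities add up to $\omega(z)\,\phi(x)[\sigma_z]=\nu_{\phi(x)}[z]$. ∎

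*Proof of Lemma 4.2.* Let $K,K'$ be the matrices and $\nu,\nu'$ their stationary distributions, which are positive. Number the states so that the ratios $\rho_s=\nu'[s]/\nu[s]$ are nonincreasing, and fix $k<m$. At stationarity, the flow out of $\{1,\dots,k\}$ equals the flow into it:
$$F:=\sum_{r\le k<s}\nu[r]K[r,s]=\sum_{r\le k<s}\nu[s]K[s,r]>0.$$
The same identity holds for $(\nu',K')$, with common value $F'$. Comparing the outward flows gives $F'\ge e^{-\kappa}\rho_kF$. Comparing the inward flows gives $F'\le e^{\kappa}\rho_{k+1}F$.

Thus $\rho_k\le e^{2\kappa}\rho_{k+1}$ for every $k<m$, and so $\rho_1\le e^{2m\kappa}\rho_m$. Since $\nu$ and $\nu'$ both sum to one, $\rho_m\le1\le\rho_1$. Hence every $\rho_s$ lies in $[e^{-2m\kappa},e^{2m\kappa}]$. ∎

### A.3 Proof from Section 5

*Proof of Proposition 5.1.* The player maintains the matrix
$$S=\eta\sum_{\tau=1}^{t-1}\ell^{(\tau)}(x^{(\tau)})^\top+\eta\,\ell^{(t-1)}(x^{(t-1)})^\top,$$
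with $S=0$ in the first round. By (2), the exponent in the weight of $\phi_{\hat\sigma\to\hat\pi}$ is
$$\sum_{\sigma\not\succeq\hat\sigma}S[\sigma,\sigma]+\sum_\sigma\hat\pi[\sigma]\,S[\sigma,\hat\sigma].$$

*The mixture.* For each trigger $\hat\sigma$, compute from the bottom up
$$w(\sigma)=e^{S[\sigma,\hat\sigma]}\prod_{j':\,\sigma_{j'}=\sigma}w(j'),\qquad w(j')=\sum_{a\in\mathcal A_{j'}}w((j',a)).$$
A pure strategy at $j'$ consists of an action and a pure strategy at each information set that directly follows that action. By induction, $w(j')$ is therefore the sum of $\exp(\sum_\sigma\hat\pi[\sigma]S[\sigma,\hat\sigma])$ over $\hat\pi\in\Pi_{j'}$.

So under $p^{(t)}$, the trigger $\hat\sigma=(j,a)$ has probability $\lambda[\hat\sigma]$ proportional to $w(j)\exp(\sum_{\sigma\not\succeq\hat\sigma}S[\sigma,\sigma])$. The corresponding weight for $\hat\sigma=\varnothing$ is $w(\varnothing)$. Given the trigger, the mean $q_{\hat\sigma}$ of the continuation is the strategy that plays $a'$ at $j'$ with probability $w((j',a'))/w(j')$. All of this takes $O(|\Sigma_i|)$ operations per trigger.

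*The fixed point.* By (2), the fixed point satisfies $x[\varnothing]=1$ and
$$x[\sigma]\sum_{\hat\sigma\preceq\sigma}\lambda[\hat\sigma]-\sum_{\hat\sigma}\lambda[\hat\sigma]\,q_{\hat\sigma}[\sigma]\,x[\hat\sigma]=0\qquad\text{for all }\sigma.$$
The equations for the sequences at $j$ involve only $x[\varnothing]$ and the coordinates at $j$ and at its ancestors. They can therefore be solved from the top down.

The $|\mathcal A_j|\times|\mathcal A_j|$ block at $j$ has nonpositive off-diagonal entries. Each of its columns sums to $\sum_{\hat\sigma\preceq\sigma_j}\lambda[\hat\sigma]\ge\lambda[\varnothing]>0$. The block is thus strictly diagonally dominant by columns, and hence invertible. So the system has a unique solution, which must be the fixed point in $\mathcal Q_i$. Forming the blocks and their right-hand sides takes $O(|\Sigma_i|^2)$ operations in total, and solving the block at $j$ takes $O(|\mathcal A_j|^3)$. ∎
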